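\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\nn}{{\mathfrak n}}

\begin{document}

\title{A sharp threshold for the arithmeticity of real-analytic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The arithmetic of classical modular forms rests on finiteness. A form of given weight is determined by finitely many Fourier coefficients, and the critical values of its L-function are governed by finitely many periods. The model for the second statement is Manin's Periods Theorem.

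\begin{prop}\label{Manin} \cite{M} Let $f$ be a normalised cuspidal Hecke eigenform of weight $k$ for $\G=\mathrm{SL}_2(\ZZ)$, with coefficient field $K_f$ and completed L-function $L_f^*$. Then $L^*_f(1),\dots,L_f^*(k-1)$ span a $K_f$-vector space of dimension at most $2$.
\end{prop}

F. Brown \cite{BrI, BrII, BrIII} introduced the much larger spaces $\M^!_{r,s}$ of \emph{real-analytic modular forms}. Their elements are the functions on the upper half-plane $\HH$ which are modular of weights $(r,s)$ and are given on $\HH$ by an absolutely convergent series
\begin{equation}\label{FE}
f(z)=\sum_{|j|\le M}y^j\sum_{a,b\ge -N}c^{(j)}_{a,b}\,q^a\bar q^b\qquad (z=x+iy,\ q=e^{2\pi iz}).
\end{equation}
No differential equation is imposed. The main examples are built from iterated integrals of modular forms, and their coefficients are periods.

Diamantis and Drewitt \cite{DD} attached an L-function to every element of $\M^!_{r,s}$ (see also \cite{DP}). They constructed period functions for iterated integrals of length one and proved a version of Prop. \ref{Manin} for weakly holomorphic forms. They also suggested that $\M^!_{r,s}$ as a whole is too large to be arithmetic. The finiteness theorems known to us, such as those of \cite{BrII, BrIII}, all concern forms satisfying differential equations.

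\medskip

Here we consider the whole space, and we determine how large it is and where it stops being arithmetic. The answer depends on a single invariant.

\begin{defn} The \emph{width} of a non-zero $f\in\M^!_{r,s}$ is the difference between the largest and the smallest exponent of $y$ occurring in \eqref{FE}. We write $\M_{r,s}[d]$ for the space of $f\in\M^!_{r,s}$ whose expansion involves only $0\le j\le d$ and $a,b\ge0$.
\end{defn}

A form of width $d$ becomes an element of some $\M_{r,s}[d]$ on multiplication by powers of $y$ and of $|\Delta|^2$, where $\Delta$ is the normalised cusp form of weight $12$. These spaces therefore account for all real-analytic modular forms.

Let $E_k$ be the Eisenstein series with constant term $1$ and set $E_2^*=E_2-3/(\pi y)$. Let $\KK$ be the field generated by $i$, $\pi$, the regularised iterated integrals from $0$ to $i\infty$ of the forms $E_k(z)z^ldz$ ($k=4,6,8,10$; $0\le l\le k-2$), and their complex conjugates. Our main result is the following.

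\begin{thm}\label{main} Let $r,s$ be integers of the same parity.
\newline
1. If $d\le4$, then $\M_{r,s}[d]$ is finite-dimensional and has a basis with Fourier coefficients in $\KK$. Each of its elements is a polynomial in $y^{\pm1}$, in $E_2^*,E_4,E_6$ and their conjugates, and in components of equivariant iterated integrals of $E_4,E_6,E_8,E_{10}$.
\newline
2. If $d\ge5$, then any finitely many of the coefficients $c^{(j)}_{a,b}$ ($0\le j\le d$; $a,b\ge0$) of an element of $\M_{r,s}[d]$ can be prescribed arbitrarily.
\end{thm}

So up to width $4$, modularity alone forces a form to come from Brown's construction. From width $5$ on, modularity imposes no relation on any finite set of coefficients, however negative the weights. One consequence is that Prop. \ref{Manin} fails completely in width $5$, even for rational coefficients.

\begin{thm}\label{noManin} Let $r\equiv s \bmod 2$ and let $K\subset\C$ be a countable field, for instance the field generated by all periods. There is an $f\in\M_{r,s}[5]$ with vanishing constant term and rational Fourier coefficients such that the values $L_f^*(w)$, for all integers $w>(r+s)/2$, are algebraically independent over $K$.
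\end{thm}

The values with $w<(r+s)/2$ are determined by these through the functional equation.

\medskip

Our basic tool is a substitute for the period polynomial which exists on the whole space. To each $f$ without negative powers of $y$ we attach a representation $W_f$ of $\G$, its \emph{period module} (Sect. \ref{permod}). It detects iterated integrals of every length. Let $\I$ be the bigraded algebra generated by $y^{\pm1}$, by $E_2^*$, the weakly holomorphic forms and their conjugates, and by the components of equivariant iterated integrals of weakly holomorphic forms (Sect. \ref{eqv}).

\begin{thm}\label{char} A form $f\in\M^!_{r,s}$ belongs to $\I$ if and only if, for some $M$, the module $W_{y^Mf}$ is finite-dimensional and its composition factors are symmetric powers of the standard representation.
\end{thm}

The algebra $\I$ does not even contain all forms of geometric origin.

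\begin{thm}\label{exotic} For each $p\ge3$ there is a positive real-analytic modular form of width $2p$ which does not belong to $\I$, and whose period module is irreducible of dimension $2p+1$ and occurs in the cohomology of a family of algebraic varieties.
\end{thm}

The threshold has a geometric explanation. In width $d$ the translation $T$ satisfies $(T-1)^{d+1}=0$ on $W_f$, and the triangle with angles $\pi/2,\pi/3,\pi/(d+1)$ is spherical exactly when $d\le4$. Part 1 of Th. \ref{main} uses this through a theorem of Etingof and Rains \cite{ER} (see also \cite{Ch}), together with Scott's inequality \cite{Sc} and the modular Wronskian \cite{Ma, KM}. The proof of Th. \ref{char} is an explicit form of the de Rham theory of the relative completion of $\G$, due to Hain and Brown \cite{Ha, Br}.

Part 2 is harder. We need forms of width $5$ and very negative weight, and their period modules are necessarily infinite-dimensional (Prop. \ref{wr}). We first construct forms of width $6$ from Toda systems on the modular curve. We then let the size of the system tend to infinity, using an estimate that is uniform in the size.

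The solvability of each finite system is an instance of Simpson's correspondence \cite{S1} (see also \cite{Chi}). We give a direct proof by sub- and supersolutions, a method applied to related systems in \cite{GL, LM}. A link between Toda systems of rank two and modular differential equations appears in \cite{CLY}. The local systems in Th. \ref{exotic} belong to the ``odd family'' of \cite{S2}.

We do not settle whether the L-values of iterated integrals of length greater than one are periods.

\section{Real-analytic modular forms}\label{basics}
Set $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=TS$, so that $S^2=U^3=-1$. Let $J(\g,z)$ be the usual automorphy factor. A function $f$ on $\HH$ is \emph{modular of weights $(r,s)$} if
$$f(\g z)=J(\g,z)^rJ(\g,\bar z)^sf(z)\qquad(\g\in\G).$$
For example, $y$ has weights $(-1,-1)$. We write $(h|_r\g)(z)=J(\g,z)^{-r}h(\g z)$. We denote by $M^!_k$ the space of weakly holomorphic forms of weight $k$, and set $V_k=\mathrm{Sym}^k\C^2$. The \emph{constant term} of $f\in\M_{r,s}[d]$ is the polynomial $\sum_jc^{(j)}_{0,0}y^j$.

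It matters that \eqref{FE} holds on all of $\HH$. If it were required only for large $y$, all the functions $1/(t+|E_4^3/\Delta|^2)$ with $t>0$ would have width $0$, and no finiteness statement could hold.

\subsection{The period module}\label{permod}
Let $\bar\HH$ be the lower half-plane. By absolute convergence, each $f\in\M^!_{r,s}$ has a \emph{polarisation}
$$F(z,w)=\sum_j\Big(\frac{z-w}{2i}\Big)^j\sum_{a,b}c^{(j)}_{a,b}\,e^{2\pi i(az-bw)},$$
holomorphic on $\HH\times\bar\HH$, with $F(z,\bar z)=f(z)$. A holomorphic function on $\HH\times\bar\HH$ is determined by its restriction to $w=\bar z$. Hence
\begin{equation}\label{pol}
F(\g z,\g w)=J(\g,z)^rJ(\g,w)^sF(z,w).
\end{equation}

\begin{defn} If $f$ has no negative powers of $y$, its \emph{period module} $W_f$ is the linear span of the functions $F(\cdot,w)$, $w\in\bar\HH$.
\end{defn}

By \eqref{pol}, $F(\cdot,w)|_r\g$ is a multiple of $F(\cdot,\g^{-1}w)$, so $W_f$ is a $\G$-module under $|_r$. Let $\OO_d$ be the space of polynomials in $z$ of degree $\le d$ whose coefficients are power series in $q$ converging for $|q|<1$. If $f\in\M_{r,s}[d]$, then $W_f\subset\OO_d$, and so $(T-1)^{d+1}$ annihilates $W_f$.

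If $f(z)=\sum_lh_l(z)g_l(\bar z)$ is a finite sum with $h_l,g_l$ holomorphic, then $W_f$ lies in the span of the $h_l$. We also have
\begin{equation}\label{prod}
W_{f+f'}\subset W_f+W_{f'},\qquad W_{ff'}\subset W_fW_{f'},\qquad W_y=\C+\C z\cong V_1,
\end{equation}
where $f,f'$ have equal weights in the first inclusion.

Suppose that $W_f$ is finite-dimensional, and let $\rho$ be the left action of $\G$ on its dual. Let $H(z)\in W_f^*$ be evaluation at $z$, and view $G(w)=F(\cdot,w)$ as a linear form on $W_f^*$. Then $f(z)=G(\bar z)H(z)$ and
\begin{equation}\label{fact}
H(\g z)=J(\g,z)^r\rho(\g)H(z),\qquad G(\g w)=J(\g,w)^sG(w)\rho(\g)^{-1}.
\end{equation}
The coordinates of $H$ and of $G$ are linear combinations of functions $F(\cdot,w)$ and $F(z,\cdot)$ respectively, and inherit their expansions.

\subsubsection{Example: harmonic Maass forms}
Let $f$ be a harmonic Maass form of weight $-n$ whose shadow is a cusp form $g\ne0$. Up to a constant factor,
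$$F(z,w)=f^+(z)+\int_w^{-i\infty}\overline{g(\bar u)}(z-u)^n\,du,$$
where $f^+$ is the holomorphic part. So $W_f$ is spanned by $f^+$ and the polynomials of degree $\le n$. It is the extension defined by the cocycle $\g\mapsto f^+|_{-n}(\g-1)$, whose value at $S$ is the period polynomial studied in \cite{BGKO}.

\subsection{Wronskians}
Let $W\subset\OO_d$ be a $T$-stable space of finite dimension $m\ge1$. A non-zero $h\in W$ has the form $q^a(P(z)+O(q))$ with $P\ne0$ a polynomial, where $O(q)$ stands for an element of $q\C[[q]][z]$. We call $a$ its \emph{order}.

For fixed $a$, the polynomials $P$ that occur form, together with $0$, a translation-invariant space. They are therefore the polynomials of degree $<n_a$, for some $n_a\le d+1$. Listing each $a$ with multiplicity $n_a$ gives the \emph{exponents} $\epsilon_1\le\dots\le\epsilon_m$ of $W$. An \emph{adapted basis} consists of functions $q^a(z^l+O(q))$, $0\le l<n_a$, ordered lexicographically by $(a,l)$.

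\begin{lem}\label{order} The Wronskian of any $j$ members of an adapted basis has order at least the sum of their orders. For the first $j$ members its order is exactly $\epsilon_1+\dots+\epsilon_j$.
\end{lem}
\begin{proof} Differentiation does not lower the order, which gives the first claim. The leading terms $q^az^l$ of the first $j$ members are a basis of solutions of a differential equation with constant coefficients. Their Wronskian is thus a non-zero constant times $q^{\epsilon_1+\dots+\epsilon_j}$.
\end{proof}

\begin{prop}\label{wr} If $W\subset\OO_d$ has finite dimension $m\ge1$ and is $\G$-stable under $|_r$, then
$$(5-d)\,m\le(d+1)(r+5).$$
In particular, $m\le5(r+5)$ if $d=4$, and $r\ge-5$ if $d=5$.
\end{prop}
\begin{proof} The determinant of $W$ is trivial on $T$, hence on $\G$, which is generated by conjugates of $T$. So the Wronskian of a basis is a non-zero holomorphic modular form of weight $m(r+m-1)$. Each exponent has multiplicity at most $n=d+1$. Lemma \ref{order} and the valence formula give
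$$\frac{m(m-n)}{2n}\le\sum_{l=0}^{m-1}\Big\lfloor\frac ln\Big\rfloor\le\frac{m(r+m-1)}{12},$$
which rearranges to the claim.
\end{proof}

\section{Iterated integrals and forms of small width}

\subsection{Equivariant iterated integrals}\label{eqv}
Let $v_z=(z,1)^t\in V_1$, so that $\g v_z=J(\g,z)v_{\g z}$. Let $X=X_1\oplus\dots\oplus X_h$ be a direct sum of symmetric powers and set $\nn=\bigoplus_{l<l'}\mathrm{Hom}(X_{l'},X_l)$. We consider finite sums
\begin{equation}\label{Omega}
\Omega=\sum_lg_l(z)\,\varepsilon_l(v_z^{n_l})\,dz,
\end{equation}
where $g_l\in M^!_{n_l+2}$ and $\varepsilon_l:V_{n_l}\to\nn$ is linear and $\mathrm{SL}_2$-equivariant. Then $\g^*\Omega=\g\Omega\g^{-1}$.

Let $I:\HH\to1+\nn$ solve $dI=I\Omega$. Its entries are iterated integrals of the forms $g_l(z)z^adz$ with $0\le a\le n_l$, and they lie in $\C((q))[z]$. The matrix $I(\g z)\g I(z)^{-1}$ is independent of $z$. It defines a representation of $\G$, the \emph{monodromy} of $I$. We define functions $I'$ on $\bar\HH$ in the same way, with $g_l(z)$ replaced by $\overline{g'_l(\bar w)}$ for weakly holomorphic $g_l'$.

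If $I$ and $I'$ have the same monodromy, then $\Phi(z)=I'(\bar z)^{-1}I(z)$ satisfies $\Phi(\g z)=\g\Phi(z)\g^{-1}$. We call $\Phi$ an \emph{equivariant iterated integral}. Its \emph{components} are its entries in the bases $v_z^av_{\bar z}^b$ of the $X_l$, and they are real-analytic modular forms. This is Brown's construction of modular iterated integrals (\cite{BrII}, and Sect. 18.5 of \cite{Br}), written in a finite-dimensional representation.

\begin{lem}\label{nonab} Let $\rho:\G\to\mathrm{GL}(X)$ be a representation with $\rho(\g)\g^{-1}\in1+\nn$ for all $\g$. Then $\rho$ is the monodromy of some $I$ and of some $I'$. If every $X_l$ has dimension $\le5$, all the forms $g_l,g_l'$ can be taken among $E_4,E_6,E_8,E_{10}$.
\end{lem}
\begin{proof} We use the Eichler--Shimura theorem for weakly holomorphic forms \cite{BH}: every $1$-cocycle of $\G$ in $V_n$ equals $\g\mapsto A(\g z)-\g A(z)$, for some $g\in M^!_{n+2}$ and some primitive $A$ of $g(z)v_z^ndz$. If $n$ is zero or odd we can take $g=0$. For $n=2,4,6,8$ there are no cusp forms, and we can take $g\in\C E_{n+2}$.

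Suppose that $(\Omega,I)$ has monodromy $\rho_1$ with $\rho(\g)\rho_1(\g)^{-1}\in1+\nn^p$. For $p=1$ this holds with $\Omega=0$ and $I=1$. Identify $\nn^p/\nn^{p+1}$ with the $p$-th block superdiagonal, and write $\rho(\g)\rho_1(\g)^{-1}\equiv1+b(\g)$ modulo $\nn^{p+1}$. Then $b$ is a cocycle. So $b(\g)=A(\g z)-\g A(z)\g^{-1}$, where $A$ takes values in that superdiagonal and $dA$ has the form \eqref{Omega}.

The equation attached to $\Omega+dA$ has a solution congruent to $(1+A)I$ modulo $\nn^{p+1}$, and its monodromy agrees with $\rho$ modulo $\nn^{p+1}$. Since $\nn$ is nilpotent, induction produces $I$. Applying this to $\bar\rho$ and conjugating gives $I'$. If all $\dim X_l\le5$, then $\nn$ contains only $V_n$ with $n\le8$.
\end{proof}

\begin{proof}[Proof of Th. \ref{char}]
Set
\begin{equation}\label{vprime}
v'_z=(1,0)^t+\frac{\pi i}{6}E_2(z)v_z=\frac{\pi i}{6}E_2^*(z)v_z-\frac{v_{\bar z}}{2iy}.
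\end{equation}
This is a holomorphic $V_1$-valued form of weight $1$, and $\det(v'_z,v_z)=1$.

Suppose that the condition on the period module holds. We may assume $M=0$. A composition series identifies $W_f^*$ with some $X$, in such a way that the representation $\rho$ of \eqref{fact} satisfies the hypothesis of Lemma \ref{nonab}. With $I,I'$ as in that lemma, put $H_0=I^{-1}H$ and $G_0=GI'$. Then
\begin{equation}\label{GPH}
f(z)=G_0(\bar z)\Phi(z)H_0(z),\qquad H_0(\g z)=J(\g,z)^r\g H_0(z).
\end{equation}
The coordinates of $H_0$ in the bases $v_z^a(v'_z)^b$ are holomorphic and modular, and they lie in $\C((q))[z]$. So they are weakly holomorphic modular forms. By \eqref{vprime}, its coordinates in the bases $v_z^av_{\bar z}^b$ are polynomials in these, $E_2^*$ and $y^{\pm1}$. The conjugate argument applies to $G_0$. Thus $f\in\I$.

Conversely, by \eqref{prod} it suffices to check the condition on the generators of $\I$. Weakly holomorphic forms and their conjugates have trivial period module. The forms $y$, $yE_2^*$ and $y\overline{E_2^*}$ have period module $V_1$. Under the invariant pairing on $V_k$, the basis dual to $v_z^av_{\bar z}^b$ consists of constant multiples of $y^{-k}v_z^bv_{\bar z}^a$. So a component of $\Phi$, multiplied by a power of $y$, has its period module inside the span of the coordinates of some $I(z)\otimes v_z^a\otimes v_z^{a'}$. That span is a quotient of the dual of $\rho\otimes X^*\otimes V_a\otimes V_{a'}$, whose composition factors are symmetric powers.
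\end{proof}

\subsection{Forms of width at most four}

\begin{lem}\label{irred} Let $W$ be a finite-dimensional irreducible representation of $\G$ on which $(T-1)^5=0$. Then $W\cong V_k$ for some $k\le4$.
\end{lem}
For $\dim W\le5$ this is contained in the classification of \cite{TW}. We need it with no assumption on the dimension.
\begin{proof} Suppose not. Let $R=V_0\oplus V_2\oplus V_2\oplus V_4$ if $-1$ acts trivially on $W$, and $R=V_1\oplus V_3$ otherwise. Then $-1$ acts trivially on $Z=W\otimes R$, and neither $Z$ nor its dual has a non-zero invariant vector. Under these conditions Scott's inequality \cite{Sc} reads
$$\dim Z^S+\dim Z^U+\dim Z^T\le\dim Z.$$
On $V_0,\dots,V_4$ the traces of $S$ are $1,0,-1,0,1$, and those of $U$ are $1,1,0,-1,-1$. Both traces therefore vanish on $R$ and on $Z$. Hence $\dim Z^S=\frac12\dim Z$ and $\dim Z^U=\frac13\dim Z$, so that $\dim Z^T\le\frac16\dim Z$.

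However, the tensor product of unipotent Jordan blocks of sizes $a,b\le5$ has $\min(a,b)\ge ab/5$ blocks. Thus $\dim Z^T\ge\frac15\dim Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Th. \ref{main}, part 1]
Let $P_r$ be the sum of all subspaces of $\OO_4$ that are $\G$-stable under $|_r$. On $P_r$ we have
$$S^2=U^3=(-1)^r,\qquad(T-1)^5=0,\qquad TSU^{-1}=1.$$
We apply Th. 2.3(ii) of \cite{ER} to the Coxeter group of type $H_3$. It states that a $\C$-algebra has dimension at most $60$ if it is generated by three elements with product $1$ which satisfy polynomials of degrees $2,3,5$ with non-zero roots. So every finite subset of $P_r$ lies in a finite-dimensional $\G$-stable subspace. By Prop. \ref{wr}, $\dim P_r\le\max(0,5(r+5))$.

If $f\in\M_{r,s}[4]$, then $W_f\subset P_r$ and $W_{\bar f}\subset P_s$. Hence $f\in P_r\otimes\overline{P_s}$. So $\M_{r,s}[4]=0$ unless $r,s\ge-4$, and in that case
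$$\dim\M_{r,s}[4]\le25(r+5)(s+5).$$

By Lemma \ref{irred}, the composition factors of $W_f$ are among $V_0,\dots,V_4$. Therefore \eqref{GPH} holds with only $E_4,\dots,E_{10}$ occurring in $I$ and $I'$. Now $H_0$ and $G_0$ have polynomial growth, so the weakly holomorphic forms in their coordinates lie in $\C[E_4,E_6]$. This gives the stated expression for $f$. The assertion about $\KK$ is proved in Prop. \ref{field}.
\end{proof}

\section{Forms associated to Toda systems}

\begin{defn} A \emph{chain} is a sequence of integers $k_1,\dots,k_m$ ($m\ge2$) with $k_{j+1}-k_j\in\{-2,2,10\}$, whose partial sums $K_j=k_1+\dots+k_j$ are positive for $0<j<m$ and satisfy $K_m=0$.
\end{defn}

Fix a chain and put $K_0=0$. Let $g_j$ be the one of $1,E_4,\Delta$ that has weight $k_{j+1}-k_j+2$. Cutting the chain at its steps of size $10$ divides it into \emph{blocks} $\ell_a<j\le\ell_{a+1}$, where $0=\ell_0<\ell_1<\dots<\ell_h=m$. Their lengths are $n_a=\ell_{a+1}-\ell_a$. For any sequence we write $\delta x_j=x_{j-1}-2x_j+x_{j+1}$.

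\subsection{Solving the system}

\begin{prop}\label{toda} There are smooth positive functions $\tau_0,\dots,\tau_m$ on $\HH$, with $\tau_j$ modular of weights $(-K_j,-K_j)$ and $\tau_0=\tau_m=1$, such that $\kappa_j:=-\partial_z\partial_{\bar z}\log\tau_j$ satisfies
\begin{equation}\label{Toda}
\kappa_j=|g_j|^2\,\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2}\qquad(0<j<m).
\end{equation}
For $y\ge2$ we have $1\ll\tau_j\ll y^{m^2}$, $\nabla\log\tau_j=O(1/y)$ and $\kappa_j=O(1/y^2)$. Moreover
\begin{equation}\label{mass}
\int_{\G\backslash\HH}\kappa_j\,dx\,dy=\frac{\pi K_j}{12}.
\end{equation}
\end{prop}
\begin{proof} Let $L=4y^2\partial_z\partial_{\bar z}$. In this proof, integrals are taken over $\G\backslash\HH$ with respect to $dx\,dy/y^2$. We seek $\tau_j=y^{K_j}e^{\sigma_j}$ with $\sigma_j$ invariant under $\G$. Then \eqref{Toda} becomes
\begin{equation}\label{Toda2}
K_j-L\sigma_j=4y^{k_{j+1}-k_j+2}|g_j|^2e^{\delta\sigma_j},\qquad\sigma_0=\sigma_m=0.
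\end{equation}

We start with an approximate solution. Fix a smooth positive invariant function $Y$ equal to $y$ for $y\ge2$. Put $t_j=(j-\ell_a)(\ell_{a+1}-j)$ for $\ell_a\le j\le\ell_{a+1}$, and $\sigma_j^*=(t_j-K_j)\log Y$. The function $K_j-L\sigma^*_j$ equals $t_j$ for $y\ge2$. By Green's formula its integral is $\pi K_j/3$, which is positive for $0<j<m$.

Let $\nu_j$ be the right-hand side of \eqref{Toda2} evaluated at $\sigma^*$. If $g_j\ne\Delta$, then $t_j>0$ and $\delta t_j=-2$, so $\nu_j=4|g_j|^2$ for $y\ge2$, and this tends to $4$. If $g_j=\Delta$, then $t_j=0$ and $\nu_j=O(e^{-3\pi y})$. In both cases we can choose a smooth invariant $\phi_j$, lying between two positive constants, such that $\mu_j=\phi_j\nu_j$ satisfies
$$\int\mu_j=\frac{\pi K_j}3,\qquad \mu_j=t_j+O(e^{-3\pi y}).$$

The equation $-L\psi_j=\mu_j-(K_j-L\sigma_j^*)$ has a bounded smooth invariant solution. Indeed, its right-hand side times $dx\,dy/y^2$ is a $2$-form with bounded density and integral zero on the compact curve $X(2)$. We solve there with the Green's function and average over $\G/\G(2)$.

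Put $\psi_0=\psi_m=0$ and $\sigma_j=\sigma_j^*+\psi_j+\xi_j$. Then \eqref{Toda2} reads
$$-L\xi_j=\mu_j\big(e^{\beta_j+\delta\xi_j}-1\big),\qquad\xi_0=\xi_m=0,$$
where $\beta_j=\delta\psi_j-\log\phi_j$ and $\mu_j\ge0$ are bounded. Choose $C$ with $|\beta_j|\le2C$ and put $\xi^+_j=Cj(m-j)$, so that $\delta\xi_j^+=-2C$. On the set of measurable invariant $\xi$ with $|\xi_j|\le\xi_j^+$ consider the map
$$\mathcal T(\xi)_j=(\lambda-L)^{-1}\Big(\lambda\xi_j+\mu_j\big(e^{\beta_j+\delta\xi_j}-1\big)\Big).$$
For $\lambda>0$ the resolvent on $\HH$ is given by a positive invariant kernel of total mass $1/\lambda$. So for large $\lambda$ the map $\mathcal T$ is order-preserving, with $\mathcal T(\xi^+)\le\xi^+$ and $\mathcal T(-\xi^+)\ge-\xi^+$. The iterates of $-\xi^+$ increase to a fixed point $\xi$, which is smooth by elliptic regularity. This solves \eqref{Toda2}.

The functions $\psi_j+\xi_j$ and $L(\psi_j+\xi_j)$ are bounded. By interior estimates on hyperbolic balls, $y\nabla(\psi_j+\xi_j)$ is bounded too. For $y\ge2$ we have $\tau_j=y^{t_j}e^{\psi_j+\xi_j}$, and the stated bounds follow. Finally $4y^2\kappa_j=K_j-L\sigma_j$, and Green's formula gives \eqref{mass}.
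\end{proof}

\subsection{The modular form of a chain}

\begin{prop}\label{chainform} The function $\tau_1$ lies in $\M_{-k_1,-k_1}[d]$ with $d=\max_an_a-1$. Its coefficient of $q^a\bar q^b$ is a polynomial in $y$ of degree less than $\max_{l\le a}n_l$. Its constant term has degree exactly $n_0-1$.
\end{prop}
\begin{proof} We first factorise $\tau_1$. Put $p_j=\frac12\log(\tau_j/\tau_{j-1})$ and $\theta_j=g_je^{p_{j+1}-p_j}$, with $\theta_0=\theta_m=0$. Thus $|\theta_j|^2=\kappa_j$. Consider the following system for the columns $e_1,\dots,e_m$ of a matrix function $\mathbf e$:
\begin{equation}\label{lax}
\partial_ze_j=(\partial_zp_j)e_j+\theta_je_{j+1},\qquad\partial_{\bar z}e_j=-(\partial_{\bar z}p_j)e_j+\bar\theta_{j-1}e_{j-1}.
\end{equation}
Since the $g_j$ are holomorphic, its integrability condition is $2\partial_z\partial_{\bar z}p_j=\kappa_{j-1}-\kappa_j$, and this holds by the definition of $\kappa_j$. Take the solution with $\mathbf e(i)=1$.

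Let $\langle\,,\rangle$ be the Hermitian form $\mathrm{diag}(1,-1,1,\dots)$, extended to exterior powers. By \eqref{lax}, every $\mathbf e(z)$ is an isometry. The function $H=\tau_1^{1/2}e_1$ is holomorphic, and by induction
$$H^{(j-1)}\equiv g_1\cdots g_{j-1}e^{p_j}e_j\quad\text{modulo } e_1,\dots,e_{j-1}.$$
So $H_j=\tau_j^{1/2}e_1\wedge\dots\wedge e_j$ is holomorphic, and
\begin{equation}\label{osc}
H\wedge H'\wedge\dots\wedge H^{(j-1)}=\prod_{l<j}g_l^{\,j-l}\cdot H_j,\qquad\langle H_j,H_j\rangle=\pm\tau_j.
\end{equation}
In particular $\tau_1=\langle H,H\rangle$.

By the modularity of the $\tau_j$ and $g_j$, the functions on the left below also solve \eqref{lax}. Hence there is a representation $\rho$ of $\G$ by isometries with
\begin{equation}\label{equiv}
\Big(\frac{J(\g,z)}{|J(\g,z)|}\Big)^{k_j}e_j(\g z)=\rho(\g)e_j(z).
\end{equation}
For $j=1$ this says $H(\g z)=J(\g,z)^{-k_1}\rho(\g)H(z)$.

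Next we look at the cusp. The coefficients of \eqref{lax} are $O(1/y)$. So $\rho(T)$ is conjugate to $\mathbf e(z)^{-1}\mathbf e(z+1)=1+O(1/y)$ for all large $y$, and is therefore unipotent. Write $\rho(T)=e^N$, where $N$ is nilpotent and skew-adjoint. By Gronwall's inequality, $\mathbf e$ grows polynomially in vertical strips. Thus
$$H=e^{zN}\sum_{a\ge0}u_aq^a,\qquad H_j=e^{zN}U_j(q),$$
with power series converging for $|q|<1$, and
\begin{equation}\label{tau1}
\tau_1=\sum_{a,b\ge0}\langle e^{2iyN}u_a,u_b\rangle q^a\bar q^b.
\end{equation}
Since $\tau_j\gg1$, we have $U_j(0)\ne0$.

It remains to bound the degrees in \eqref{tau1}. By \eqref{osc} with $j=m$, the coordinates of $H$ span an $m$-dimensional space $W$. By \eqref{osc} and Lemma \ref{order}, the exponents of $W$ satisfy
$$\epsilon_1+\dots+\epsilon_j=\sum_{a\ge1,\ \ell_a<j}(j-\ell_a).$$
So $\epsilon_j=a$ for $\ell_a<j\le\ell_{a+1}$.

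Let $Z_a=\sum_{l<a}\C[N]u_l$. Its annihilator consists of the linear forms $\lambda$ for which $\lambda(H)$ has order $\ge a$. Hence $\dim Z_a=\ell_a$ for $a\le h$. Take $j=\ell_a$, and choose the coordinates of $H$ to be an adapted basis. Only the Wronskian of the first $j$ coordinates has the minimal order, so $U_j(0)$ spans $\bigwedge^jZ_a$. Since $\tau_j\gg1$, it follows that $\langle U_j(0),U_j(0)\rangle\ne0$. In other words, $Z_a$ is non-degenerate.

Therefore $Z_{a+1}$ is the direct sum of the $N$-stable spaces $Z_{l+1}\cap Z_l^\perp$ with $l\le a$, which have dimensions $n_l$. As $u_a\in Z_{a+1}$, the bounds on the degrees follow from \eqref{tau1}. Finally, $Z_1=\C[N]u_0$ has dimension $n_0$, and $N^{n_0-1}u_0\ne0$ is orthogonal to $NZ_1$. By non-degeneracy, $\langle N^{n_0-1}u_0,u_0\rangle\ne0$.
\end{proof}

\subsection{Example: forms of geometric origin}

\begin{proof}[Proof of Th. \ref{exotic}]
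Take the chain $(\dots,4,2,4,2,0,-2,-4,-2,-4,\dots)$ with $p$ entries on each side of $0$, and let $f=\tau_1$. There is a single block. So $f$ has width $2p$, the module $W_f$ is dual to $\rho$, and $\rho(T)$ is a single Jordan block.

The $k_j$ are even, so $\rho(-1)=1$. Evaluating \eqref{equiv} at the fixed points $i$ of $S$ and $e^{\pi i/3}$ of $U$, we find that the eigenvalues of $\rho(S)$ have multiplicities $p$ and $p+1$. The eigenvalues $1,e^{2\pi i/3},e^{-2\pi i/3}$ of $\rho(U)$ have multiplicities $1,p,p$.

If $\rho$ were reducible, $U$ would have no eigenvalue $1$ on some composition factor. Both $S$ and $U$ satisfy quadratic equations on that factor, so it has dimension $\le2$. By Lemma \ref{irred} and parity it is $V_0$, on which $U=1$. This contradiction shows that $\rho$ is irreducible. It is not a symmetric power, because $\mathrm{tr}\,\rho(U)=1-p\notin\{0,\pm1\}$.

The centralisers of $\rho(S),\rho(U),\rho(T)$ have total dimension
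$$\big(p^2+(p+1)^2\big)+(2p^2+1)+(2p+1)=(2p+1)^2+2.$$
Thus $\rho$ defines a cohomologically rigid irreducible local system on $\mathbb P^1\setminus\{0,1728,\infty\}$, with quasi-unipotent local monodromy. By a theorem of Katz (\cite{K}, Th. 8.4.1), any such local system is a subquotient of the cohomology of a family of algebraic varieties.

Lastly, $W_{y^Mf}$ is a non-zero subquotient of $W_f\otimes V_M$, which is semisimple by Chevalley's theorem. If that tensor product contained some $V_k$, then $W_f$ would occur in $V_k\otimes V_M$, which is impossible. By Th. \ref{char}, $f\notin\I$.
\end{proof}

\section{Forms of width five}
The key to part 2 of Th. \ref{main} is the following statement.

\begin{thm}\label{five} For every integer $k\ge6$ there is an everywhere positive $f_k\in\M_{-k,-k}[5]$ whose constant term has degree $5$.
\end{thm}

Write $(n;e)$ for the block $e+n-1,e+n-3,\dots,e-n+1$, of length $n$ and centre $e$. Put $c=k-5\ge1$. For $R\ge1$ consider the sequence
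$$\underbrace{(6;c),\dots,(6;c)}_{R},\ (7;c-1),(7;c-3),\dots,(7;1-c),\ \underbrace{(6;-c),\dots,(6;-c)}_{R}.$$
Every step between two blocks has size $10$. If each entry is replaced by the centre of its block, we obtain a non-increasing sequence with sum $0$ and first term $c>0$. Its proper partial sums are positive, and the $K_j$ exceed them by the numbers $t_j\ge0$ in the proof of Prop. \ref{toda}. So the sequence is a chain, and it satisfies $k_1=k$ and $K_j\le kj$.

By Prop. \ref{chainform}, the function $f^{(R)}=\tau_1/\tau_1(i)$ lies in $\M_{-k,-k}[6]$, and its coefficient of $y^6q^a\bar q^b$ vanishes for $a<R$. We will let $R\to\infty$. In the next three lemmas, implied constants may depend on $k$ and on a compact set, but not on $R$ or $j$.

\subsection{Uniform estimates}

\begin{lem}\label{L2} For each compact $\mathcal C\subset\HH$ we have $\int_{\mathcal C}\kappa_j^2\,dx\,dy\ll j^2$.
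\end{lem}
\begin{proof} Each $g_j$ is $1$ or $\Delta$, and so has no zeros in $\HH$. Hence \eqref{Toda} gives
\begin{equation}\label{logk}
-\nabla^2\log\kappa_j=4\,\delta\kappa_j\quad(0<j<m),\qquad\kappa_0=\kappa_m=0.
\end{equation}
Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on $\mathcal C$. We integrate with respect to $dx\,dy$. By \eqref{mass}, the integral of $\kappa_j$ over the support of $\chi$ is $O(j)$. Set
$$A_j=\int\chi^2\kappa_j^2,\qquad B_j=\int\chi^2\frac{|\nabla\kappa_j|^2}{\kappa_j}.$$
Multiply \eqref{logk} by $\chi^2\kappa_j$ and integrate by parts. Since $2\kappa_j\kappa_{j\pm1}\le\kappa_j^2+\kappa_{j\pm1}^2$, we obtain
$$B_j+2\int\chi\nabla\chi\cdot\nabla\kappa_j=4\int\chi^2\kappa_j\,\delta\kappa_j\le2\,\delta A_j.$$
The second term on the left has absolute value at most $\frac12B_j+2\int|\nabla\chi|^2\kappa_j$. So $B_j\le4\,\delta A_j+O(j)$.

The Sobolev inequality $\|u\|_2\ll\|\nabla u\|_1$ in the plane, followed by Cauchy--Schwarz, gives
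$$A_j\ll\Big(\int\chi|\nabla\kappa_j|\Big)^2+\Big(\int|\nabla\chi|\kappa_j\Big)^2\ll jB_j+j^2.$$
Combining the two estimates, there are $C_1,C_2>0$ with
\begin{equation}\label{disc}
A_j\le C_1\,j\,\delta A_j+C_2\,j^2\qquad(0<j<m).
\end{equation}
The sequence $A_j-C_2j^2-2C_1C_2j$ is $\le0$ at $j=0$ and at $j=m$. At an interior maximum we have $\delta A_j\le2C_2$, and then \eqref{disc} shows that the value there is $\le0$ as well. So $A_j\le C_2j^2+2C_1C_2j$ for all $j$.
\end{proof}

\begin{lem}\label{harnack} Let $j\le6$ and let $\mathcal C\subset\HH$ be compact. Then $\tau_j(z)\ll\tau_j(z')$ whenever $z\in\mathcal C$, and either $z'\in\mathcal C$ or $\mathrm{Im}\,z'\ge2$.
\end{lem}
\begin{proof} With $Y$ as in the proof of Prop. \ref{toda}, the function $u=\log\tau_j+K_j\log(Y/y)$ is $\G$-invariant. For $y\ge2$ it equals $\log\tau_j$, which is superharmonic and bounded below. By the minimum principle on the punctured $q$-disc, $u$ attains its infimum in the part $y\le2$ of the standard fundamental domain.

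Thus $u-\inf u$ is non-negative and vanishes somewhere in a fixed compact set. By Lemma \ref{L2}, its Laplacian is bounded in $L^2$ on compact sets. On a large relatively compact disc in $\HH$, it is therefore the sum of a uniformly bounded logarithmic potential and a harmonic function. Harnack's inequality gives $u-\inf u\ll1$ on $\mathcal C$, and the lemma follows.
\end{proof}

\begin{lem}\label{normal} The polarisations $F^{(R)}$ of the $f^{(R)}$ are uniformly bounded on compact subsets of $\HH\times\bar\HH$.
\end{lem}
\begin{proof} From $\tau_1=\langle H,H\rangle$ we get
$$F^{(R)}(z,\bar z')=\sqrt{f^{(R)}(z)f^{(R)}(z')}\;\langle e_1(z),e_1(z')\rangle.$$
The square root is locally bounded, by Lemma \ref{harnack}. The other factor is the $(1,1)$ entry of $\mathbf e(z')^{-1}\mathbf e(z)$.

Put $\kappa_*=\max_{j\ge1}j^{-4/5}\kappa_j^{1/2}$. By Lemma \ref{L2},
\begin{equation}\label{kstar}
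\int_{\mathcal C}\kappa_*^4\le\sum_jj^{-16/5}\int_{\mathcal C}\kappa_j^2\ll\sum_jj^{-6/5}\ll1.
\end{equation}
Along a path from $z'$ to $z$, the system \eqref{lax} is an ordinary differential equation with tridiagonal matrix. The diagonal is purely imaginary, and we remove it by a diagonal unitary change of frame. The entries joining $j$ and $j+1$ have absolute value at most $j^{4/5}\kappa_*|dz|$.

Now expand the solution in iterated integrals. The term of order $n$ in the $(1,1)$ entry is a sum over at most $2^n$ walks starting at $1$, and these use only entries with $j\le n$. Hence
$$|\langle e_1(z),e_1(z')\rangle|\le1+\sum_{n\ge1}\frac{(2n^{4/5}\Lambda)^n}{n!},\qquad\Lambda=\int_{z'}^z\kappa_*|dz|,$$
and the series converges for every $\Lambda$.

Let $D\subset\HH$ be a closed disc, and fix a slightly larger concentric one in $\HH$. By \eqref{kstar} and Fubini's theorem, for each $R$ there is a concentric circle between them on which $\int\kappa_*|dz|\ll1$. So $F^{(R)}(z,\bar z')\ll1$ for $z,z'$ on that circle. By the maximum principle in each variable, the same bound holds for $z,z'\in D$.
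\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Th. \ref{five}]
By Lemma \ref{normal} and Montel's theorem, a subsequence of the $F^{(R)}$ converges locally uniformly to some $F$. The function $f(z)=F(z,\bar z)$ is modular of weights $(-k,-k)$, and it is positive by Lemma \ref{harnack}.

The coefficient of $(\frac{z-w}{2i})^j$ in $F^{(R)}$ is a holomorphic function of $(e^{2\pi iz},e^{-2\pi iw})$ on the bidisc. It can be recovered from the translates $F^{(R)}(z+l,w)$, $0\le l\le6$, by Lagrange interpolation. These coefficients therefore converge locally uniformly on the product of the punctured discs, and hence on the bidisc. So $f\in\M_{-k,-k}[6]$, and its Fourier coefficients are the limits of those of the $f^{(R)}$. All terms in $y^6$ disappear, and thus $f\in\M_{-k,-k}[5]$.

To find the degree of the constant term, set $D_n(F)=\det(\partial_z^a\partial_w^bF)_{0\le a,b<n}$. We claim that $D_6(F)$ is not identically zero. Otherwise there is an $n$ with $1\le n\le5$, $D_n(F)\not\equiv0$ and $D_{n+1}(F)\equiv0$. On a small bidisc we can then write
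$$\partial_z^n\partial_w^bF=\sum_{a<n}\alpha_a\,\partial_z^a\partial_w^bF\qquad(0\le b\le n).$$
Differentiating in $w$ gives $\sum_a(\partial_w\alpha_a)\partial_z^a\partial_w^bF=0$ for $b<n$, so the $\alpha_a$ do not depend on $w$. All the functions $F(\cdot,w)$ then solve one differential equation of order $n$, and $W_f$ is finite-dimensional. Since $-k<-5$, this contradicts Prop. \ref{wr}.

Choose $z_0$ with $D_6(F)(z_0,\bar z_0)\ne0$. As $g_1=\dots=g_5=1$, \eqref{osc} gives
$$|D_6(F^{(R)})(z,\bar z)|=\tau_6(z)/\tau_1(i)^6.$$
Applying Lemma \ref{harnack} to $\tau_6$ and passing to the limit, we find that $|D_6(F)(z,\bar z)|\gg1$ for $y\ge2$. But if the constant term of $f$ had degree $\le4$, the row $a=5$ of this determinant would decay exponentially as $y\to\infty$, and so would the determinant. The degree is therefore $5$, and we take $f_k=f$.
\end{proof}

\begin{proof}[Proof of Th. \ref{main}, part 2]
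The Serre derivative $\vartheta=\frac1{2\pi i}\partial_z-\frac r{12}E_2$ maps $\M_{r,s}[5]$ to $\M_{r+2,s}[5]$. It acts on constant terms by $-\frac1{4\pi}\frac d{dy}-\frac r{12}$. Hence the constant terms of $f_k,\vartheta f_k,\dots,\vartheta^5f_k$ span the polynomials of degree $\le5$.

Fix $a,b\ge0$ and take $k\equiv r\bmod2$ large. The forms
$$\vartheta^lf_k\cdot\Delta^aE_{r+k-2l-12a}\cdot\overline{\Delta^bE_{s+k-12b}}\qquad(0\le l\le5)$$
lie in $\M_{r,s}[5]$. For each $j\le5$, a linear combination of them has the shape
\begin{equation}\label{phi}
\varphi_{j,a,b}=y^jq^a\bar q^b+\big(\text{terms of total degree $>a+b$ in $q,\bar q$}\big).
\end{equation}
For $5<j\le d$ we obtain such a form in $\M_{r,s}[d]$ by taking $\varphi_{5,a,b}$ of weights $(r+j-5,s+j-5)$ and multiplying by $y^{j-5}$. The family \eqref{phi} is triangular with respect to $a+b$, so its finite linear combinations realise any finite set of coefficients.
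\end{proof}

\section{An application to algebraicity}
We first complete the proof of Th. \ref{main}.

\begin{prop}\label{field} For $d\le4$, the space $\M_{r,s}[d]$ has a basis with Fourier coefficients in $\KK$.
\end{prop}
\begin{proof} Write $f\in\M_{r,s}[d]$ in the form \eqref{GPH}, with only $E_4,\dots,E_{10}$ occurring in $I$ and $I'$. We have $I=CI_0$, where $C$ is constant and $I_0$ is the solution whose coefficient of $z^0q^0$ is $1$. The expansion coefficients of $I_0$ are polynomials over $\Q(2\pi i)$ in the entries of the maps $\varepsilon_l$, and so is its monodromy at $T$. Its monodromy at $S$ is such a polynomial over $\KK$, by the definition of regularised iterated integrals \cite{Br}. The same statements hold for $I'$.

Let $\alpha$ be an automorphism of $\C$ fixing $\KK$. Apply it to $C$ and the $\varepsilon_l$, to their counterparts for $I'$, and to the modular forms that are the coordinates of $H_0$ and $G_0$. The two new solutions again have equal monodromy, namely $\alpha\circ\rho$. So \eqref{GPH} produces a real-analytic modular form whose coefficients are the images under $\alpha$ of those of $f$. The finite-dimensional space $\M_{r,s}[d]$ is thus stable under $\mathrm{Aut}(\C/\KK)$, and its reduced echelon basis has coefficients in $\KK$.
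\end{proof}

We turn to L-values. If $f\in\M_{r,s}[d]$ has vanishing constant term, the L-function of \cite{DD} is
$$L^*_f(w)=\int_1^\infty f(it)\big(t^w+i^{r-s}t^{r+s-w}\big)\frac{dt}t.$$
For $n\ge1$, let $\mathcal B_n$ be the space of $f\in\M_{r,s}[5]$ with real coefficients such that $c^{(j)}_{a,b}=0$ for $a+b<n$. It is a real Fr\'echet space for the norms
$$\|f\|_l=\sum_{j,a,b}|c^{(j)}_{a,b}|e^{-(a+b)/l}\qquad(l\ge1).$$
For real $w$, the map $f\mapsto L_f^*(w)$ is a continuous real linear form on $\mathcal B_n$. The operator $f(z)\mapsto\frac12\big(f(z)+\overline{f(-\bar z)}\big)$ preserves $\M_{r,s}[5]$ and replaces each coefficient by its real part. In particular, we may take the forms \eqref{phi} to have real coefficients.

\begin{lem}\label{onto} For distinct integers $w_1,\dots,w_p>(r+s)/2$ and any $n\ge1$, the map $\mathcal L:\mathcal B_n\to\R^p$ given by $\mathcal L(f)=(L_f^*(w_l))_l$ is surjective.
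\end{lem}
\begin{proof} Otherwise there is a non-zero real Laurent polynomial $P$ such that $\int_1^\infty f(it)P(t)dt=0$ for all $f\in\mathcal B_n$. The function $\mathsf j=E_4^3/\Delta$ is real and strictly increasing along $it$, $t\ge1$. So there is a real polynomial $Q\ne0$ with $Q(\mathsf j(it))P(t)\ge0$ for $t\ge1$.

For large $k\equiv r\bmod2$ we can choose monomials $A,A'$ in $E_4,E_6$ such that
$$f=f_k\,Q(\mathsf j)\,\Delta^{n+\deg Q}A\overline{A'}$$
has weights $(r,s)$. This form is real on the imaginary axis. Taking real parts of its coefficients therefore gives an element of $\mathcal B_n$ with the same values there. Since $f_k,\Delta,E_4,E_6$ are positive at $it$ for $t>1$, we get $\int_1^\infty f(it)P(t)dt>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Th. \ref{noManin}]
Let $\mathcal G\subset\mathcal B_1$ be the group of forms with rational coefficients. We first show that $\mathcal G\cap\mathcal B_n$ is dense in $\mathcal B_n$. List the forms \eqref{phi} with $j\le5$ and $a+b\ge n$ as $\varphi_1,\varphi_2,\dots$, in order of increasing $a+b$. Given $f\in\mathcal B_n$, $l_0\ge1$ and $\eta>0$, add successively real multiples $x_l\varphi_l$, chosen so that the $l$-th coefficient becomes rational and $\|x_l\varphi_l\|_{l+l_0}<2^{-l}\eta$. No step affects the earlier coefficients. The series converges to an element of $\mathcal G\cap\mathcal B_n$ within $\eta$ of $f$ for $\|\cdot\|_{l_0}$.

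Give $\mathcal G$ the metric $\mathrm{dist}(f,f')+2^{-\nu(f-f')}$. Here $\mathrm{dist}$ is a complete metric on $\mathcal B_1$, and $\nu(f)$ is the largest $n$ with $f\in\mathcal B_n$ (with $\nu(0)=\infty$). Along a Cauchy sequence each coefficient is eventually constant, so $\mathcal G$ is complete.

Every non-empty open subset of $\mathcal G$ contains a set $f+(\mathcal G\cap\mathcal U)$, where $\mathcal U$ is an open neighbourhood of $0$ in some $\mathcal B_n$. By the density just proved and Lemma \ref{onto}, the image of this set under $\mathcal L$ is dense in a non-empty open subset of $\R^p$. So for any $w_1,\dots,w_p$ as in that lemma and any non-zero polynomial $\Pi$ over $K$, the closed set
$$\{f\in\mathcal G:\ \Pi(\mathcal L(f))=0\}$$
has empty interior. There are countably many such sets. By Baire's theorem their union has dense complement in $\mathcal G$, and every $f$ in the complement has the required property.
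\end{proof}

Since the complement is dense, $f$ can be chosen to agree with a given element of $\mathcal G$ to any prescribed order. For instance, in weights $(12,0)$ it can share as many initial coefficients as we wish with $\Delta$. The proof is unchanged if rationality is measured with $\log|q|=-2\pi y$ in place of $y$, as in \cite{BrI}.

\end{document}
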